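# Accuracy and onset of fluid dynamics for charm and beauty quarks in heavy-ion collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluid-dynamic description of heavy quarks in the quark-gluon plasma (QGP) has so far rested on estimates of the Knudsen number and on numerical comparisons. We derive it, with error control, from the underlying relativistic Fokker-Planck equation in any smooth 3+1-dimensional flow. For a production spectrum falling as $p_{\rm T}^{-\alpha-2}$, the diffusion current obeys the constitutive relation of order $r$ up to $O(D_s^{r+1})$ and an explicit nonlocal term of order $D_s^{\alpha}$. Order $r$ is therefore meaningful precisely when $\alpha>r$. We obtain the complete second-order equation and the first-order correction to the distribution function without a moment ansatz. For Bjorken flow we prove two-sided bounds on the decay of the non-hydrodynamic modes at finite coupling, and evaluate them for charm and beauty.

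## 1 Introduction

Heavy quarks are created in the first hard scatterings of a nuclear collision, and their number hardly changes afterwards. Their initial momenta are far from thermal, so their final distributions record how efficiently the QGP equilibrates a probe. The elliptic flow of D mesons [1] and the small spatial diffusion coefficient $D_s$ found in lattice QCD (LQCD) [2] both suggest that charm quarks follow the medium.

Capellino et al. turned this observation into a fluid-dynamic description [3–5]. They matched the Fokker-Planck equation to a relaxation equation for the diffusion current, and took the relaxation time $\tau_n$ as the time after which the non-hydrodynamic modes have disappeared. Comparing $\tau_n$ with the expansion time of Bjorken flow, they argued in Ref. [5] that charm hydrodynamizes early, and beauty at best late. Corrections at freeze-out were added in Ref. [6].

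Two recent numerical studies test this picture. Schulz, Capellino and Masciocchi [7] extended the moment equations and compared them with Langevin simulations. They found that a perturbative initial spectrum can be remembered until freeze-out even when the Knudsen number has dropped below one. Chen et al. [8] found attractors in Boltzmann transport, together with large deviations from equilibrium. On the analytic side, the diffusion limit [9] and exact diffusive solutions [10] are known for a medium at rest, and the non-relativistic problem has been solved in Bjorken flow [11]. It is also known that unbounded relaxation times can spoil a gradient expansion [12]. To our knowledge, no error estimate is available for relativistic heavy quarks in an expanding medium.

Here we provide such estimates for the kinetic model of Refs. [3, 7]. The proofs are collected in the appendices.

## 2 Fluid-dynamic equations

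The conserved heavy-quark current is $N^\mu=nu^\mu+\nu^\mu$. In Refs. [3–5] it is closed by

$$
\tau_n\Delta^\mu_{\ \rho}\dot\nu^\rho+\nu^\mu=\kappa_n\nabla^\mu\frac{\mu}{T},\qquad \tau_n=\frac{D_sh}{T},\qquad \kappa_n=D_sn. \tag{1}
$$

The metric is $(+,-,-,-)$, $\Delta^{\mu\nu}=g^{\mu\nu}-u^\mu u^\nu$, $\nabla^\mu=\Delta^{\mu\nu}\partial_\nu$, and a dot denotes $u\cdot\partial$. The enthalpy per quark of mass $M$ is $h=MK_3(M/T)/K_2(M/T)$.

For a four-momentum $k$ we write $E=u\cdot k$, $p^\mu=\Delta^{\mu}_{\ \nu}k^\nu$, $v=p/E$ and $V=k/E$. The Fokker-Planck equation with momentum-independent diffusion is

$$
V\cdot\partial f=L^\dagger f,\qquad L=D\,\nabla_{\mathbf p}^2-\gamma\,\mathbf v\cdot\nabla_{\mathbf p},\qquad D=\frac{T^2}{D_s},\quad \gamma=\frac{T}{D_s}. \tag{2}
$$

Here $\mathbf p$ is the momentum in the fluid rest frame, and the adjoint is taken with respect to $d^3p$. The coefficient $\gamma$ is the drag force on a fast quark. We normalize $f$ so that $n=\int d^3p\,f$ and $\nu^\mu=\int d^3p\,v^\mu f$. An overbar denotes the Maxwell-Jüttner average at the local temperature $T=1/\beta$.

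The gradient expansion starts from the Maxwell-Jüttner distribution $f_0$ carrying the exact density $n$. It continues with

$$
L^\dagger f_{j+1}=V\cdot\partial f_j-\frac{f_0}{n}\int d^3p\,V\cdot\partial f_j,\qquad \int d^3p\,f_{j+1}=0. \tag{3}
$$

Each $f_j$ is linear in $n$ and its derivatives, and is of order $D_s^j$. To measure the accuracy of the expansion we replace $D_s$ by $\epsilon D_s$ in Eq. (2) and let $\epsilon\to0$, keeping the background and the initial spectrum fixed. The quantities $L$, $\gamma$ and $f_j$ always denote the expressions with $\epsilon$ factored out.

We make three assumptions.

1. **Background.** The fields $u^\mu$, $T>0$ and $D_s>0$ are smooth and otherwise arbitrary.
2. **Production.** A locally finite number of quarks is produced on a spacelike surface $\Sigma$. Let $\ell^\mu=(1,\hat{\mathbf k})$. The measure counting quarks with position in $dx_0$, direction in $d\ell$ and energy $k^0>k_c$, multiplied by $k_c^\alpha$, converges weakly on compact sets to a measure $\rho(dx_0\,d\ell)$ as $k_c\to\infty$. This describes a spectrum $dN/d^2p_{\rm T}\propto p_{\rm T}^{-\alpha-2}$. Spectra falling faster than any power have $\rho=0$ for every $\alpha$.
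3. **Observables.** An observable $A(x,k)$ is smooth, and it and all its derivatives grow at most polynomially in $k$. Its support in $x$ is compact and later than $\Sigma$. The causal past of this support, cut at $\Sigma$, is compact.

**Theorem 1.** *Let $0\le m<\alpha$, and suppose that $(k^0)^{-m}(A-\bar A)\to A_\infty(x,\ell)$ uniformly as $k^0\to\infty$. Then, for every integer $r\ge0$,*

$$
\int d^4x\,d^3p\;A\Big(f-\sum_{j=0}^{r}\epsilon^jf_j\Big)=O(\epsilon^{r+1})+\epsilon^{\alpha-m}\big[\mathcal T(A)+o(1)\big], \tag{4}
$$

$$
\mathcal T(A)=\alpha B(m+1,\alpha-m)\int\rho(dx_0\,d\ell)\int_0^\infty dt\,(u\cdot\ell)\,A_\infty\,\Lambda^{m-\alpha}. \tag{5}
$$

*Here $B$ is the Euler beta function, the fields are evaluated at $x_0+\ell t$, and $\Lambda=\int_0^t dt'\,\gamma(x_0+\ell t')$.*

The quantity $\Lambda/\epsilon$ is the energy lost along a light ray. Equation (5) counts the quarks that were produced above this energy and have not yet stopped, as in the familiar shift of a quenched spectrum [13].

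For the diffusion current we take $A=w_\mu(x)v^\mu$ and $m=0$. With $\nu_j^\mu=\int d^3p\,v^\mu f_j$, we obtain, in the sense of distributions,

$$
\nu^\mu=\sum_{j=1}^r\epsilon^j\nu_j^\mu+O(\epsilon^{r+1})+\epsilon^\alpha\big[\Delta^\mu_{\ \lambda}J^\lambda+o(1)\big], \tag{6}
$$

$$
J^\lambda(x)=\int\rho(dx_0\,d\ell)\int_0^\infty dt\;\ell^\lambda\,\Lambda^{-\alpha}\,\delta^4(x-x_0-\ell t). \tag{7}
$$

The last term in Eq. (6) is present already in Bjorken flow. Let $\rho(\mathbf x_\perp)k_c^{-\alpha}$ count the quarks with $p_{\rm T}>k_c$ per unit area and rapidity. We take them to be produced at $\tau_0$, with no azimuthal preference and with $p_z=0$ in the fluid frame. Then

$$
\mathbf J_\perp=\frac{\Lambda^{-\alpha}}{\tau}\int\frac{d\varphi}{2\pi}\,\hat{\mathbf n}\,\rho\big(\mathbf x_\perp-(\tau-\tau_0)\hat{\mathbf n}\big),\qquad \Lambda=\int_{\tau_0}^\tau\gamma\,d\tau', \tag{8}
$$

where $\hat{\mathbf n}=(\cos\varphi,\sin\varphi)$. The Fourier transform of Eq. (8) is that of $\rho$ times the Bessel function $J_1$. It is therefore nonzero for every nonzero integrable profile.

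Whenever $\Delta^\mu_{\ \lambda}J^\lambda\neq0$, **the constitutive relation of order $r$ has error $o(\epsilon^r)$ if and only if $\alpha>r$.** Fick's law requires a spectrum steeper than $p_{\rm T}^{-3}$. A second-order theory requires one steeper than $p_{\rm T}^{-4}$, which is the power of scale-invariant hard scattering. No power-law spectrum of this kind supports fluid dynamics to all orders.

We now make the second order explicit. Let $\theta=\partial\cdot u$ and $a^\mu=\dot u^\mu$, let $\sigma^{\mu\nu}$ be the symmetric traceless part of $\nabla^\mu u^\nu$, and set $Y^\mu=\nabla^\mu\beta+\beta a^\mu$. The vector $Y^\mu$ vanishes in an ideal baryon-free QGP. Define $\chi$ and $\xi^\mu$ as the zero-mean solutions of

$$
-L\chi=E-\bar E,\qquad -L\xi^\mu=p^\mu .
$$

For $\alpha>1$, Appendix B gives, up to $O(D_s^3+D_s^\alpha)$,

$$
\begin{aligned}
\nu^\mu+\frac1\gamma\big(\Delta^\mu_{\ \rho}\dot q^\rho+\theta q^\mu+q^\lambda\nabla_\lambda u^\mu\big)
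={}&\kappa_n\Big(\nabla^\mu\frac{\mu}{T}-hY^\mu\Big)\\
&+\frac1\gamma\Big[\nabla^\mu\Pi-(\delta e+\Pi)a^\mu-\Delta^\mu_{\ \lambda}\partial_\rho\pi^{\rho\lambda}\Big].
\end{aligned} \tag{9}
$$

The energy flux, shear stress, bulk pressure and energy-density correction of the heavy quarks are

$$
\begin{aligned}
q^\mu&=h\nu^\mu-n\lambda_1Y^\mu, &\qquad \pi^{\mu\nu}&=nT\tau_n\,\sigma^{\mu\nu},\\
\Pi&=-\frac{n}{2\gamma}\Big[u\cdot\partial(Th)+\tfrac23Th\,\theta\Big], &\qquad \delta e&=n\Big[\lambda_0\dot\beta-\tfrac12D_s\theta\,\partial_T(Th)\Big],
\end{aligned} \tag{10}
$$

with $\lambda_0=\overline{E\chi}$ and $\lambda_1=\tfrac13\overline{\mathbf p\cdot\boldsymbol\xi}-D_sh^2$.

Since $h/\gamma=\tau_n$, the coefficients of Eq. (1) are recovered without an ansatz. Equation (1) nevertheless omits terms as large as its own relaxation term. The couplings of $\nu^\mu$ to the flow and the divergence of the stress were obtained from a moment ansatz in Ref. [7], where the stress was then left out of the evolution of the current. The terms with $\delta e$ and $\lambda_1$ do not appear in the equation for the current given there.

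The omitted terms can reverse the sign of the correction. For a transverse density gradient in Bjorken flow, write $\boldsymbol\nu=-D_{\rm eff}\nabla_\perp n$ and use $\dot n=-n/\tau$ in the second-order terms. Equation (9) gives

$$
\frac{D_{\rm eff}}{D_s}=1-\tau_n\frac{d}{d\tau}\ln\Big(hD_s\sqrt{Th}\Big). \tag{11}
$$

For constant $D_sT$, $T\propto\tau^{-1/3}$ and $M\gg T$, this equals $1-\tau_n/(6\tau)$. Equation (1) gives $1+2\tau_n/(3\tau)$, and Eq. (9) without the stress gives $1-\tau_n/(3\tau)$.

## 3 Heavy-quark momentum distributions

The out-of-equilibrium correction needed at freeze-out was left open in Ref. [5] and parametrized by moments in Refs. [6, 7]. At the quark level, Eq. (3) fixes it to be $f_1=f_0\phi$, with

$$
\phi=-\frac1\gamma\,p^\mu\nabla_\mu\frac{\mu}{T}+\frac{p^\mu p^\nu\nabla_\mu u_\nu+Th\,\theta}{2D}+\dot\beta\,\chi+\xi^\mu Y_\mu . \tag{12}
$$

A Cooper-Frye spectrum averaged over a range of freeze-out temperatures is an observable of the form $A=w(x)\,(V\cdot\partial T)\,g(k)$. Here $w$ selects a layer away from $\Sigma$, and $g$ is a smooth momentum bin. By Theorem 1, the spectrum computed from $f_0(1+\phi)$ has error $O(D_s^2+D_s^\alpha)$.

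Theorem 1 is asymptotic. To decide whether the transients have decayed at physical couplings, we turn to Bjorken flow with arbitrary continuous $T(\tau)$ and $D_s(\tau)$. The rest-frame momentum obeys

$$
d\mathbf p=-\gamma\,\mathbf v\,d\tau-\frac{p_z}{\tau}\,\hat{\mathbf z}\,d\tau+\sqrt{2D}\,d\mathbf W . \tag{13}
$$

As a reference we take the ensemble started at rest. It has no power-law tail, so it follows the gradient expansion to all orders. For quarks produced with momentum $\mathbf p_0$ we define the memory

$$
\mathcal W(\tau)=\sup_{|\nabla g|\le1}\big|\langle g(\mathbf p)\rangle_{\mathbf p_0}-\langle g(\mathbf p)\rangle_{\mathbf 0}\big| .
$$

This is the Wasserstein distance between the two momentum distributions. It controls all modes at once, including the mean momentum and the mean energy. Set

$$
\Lambda=\int_{\tau_0}^\tau\gamma\,d\tau',\qquad Q=\int_{\tau_0}^\tau D\,d\tau',\qquad E_0=\sqrt{M^2+p_0^2}.
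$$

**Theorem 2.** *For transverse $\mathbf p_0$ and any coupling,*

$$
p_*\le\mathcal W\le p_0\,\frac{e^{z}-1}{z}\,e^{-\Gamma},\qquad z=\zeta\,\frac{E_0-M}{M}. \tag{14}
$$

*The lower bound is the solution of*

$$
\frac{p_*\,e^{E_*/M}}{E_*+M}=\frac{p_0\,e^{E_0/M}}{E_0+M}\,e^{-\Lambda/M},\qquad E_*=\sqrt{M^2+p_*^2}. \tag{15}
$$

*The upper bound holds for any direction of $\mathbf p_0$, with either of the choices*

$$
\begin{aligned}
\zeta&=\tfrac32, & \Gamma&=\frac{\Lambda}{M}-\frac{9Q}{2M^2}, &&\text{if }T\le 2M/3\text{ throughout},\\
\zeta&=\tfrac34, & \Gamma&=\frac{11\Lambda}{16M}-\frac{8Q}{5M^2}, &&\text{if }T\le M/3\text{ throughout}.
\end{aligned} \tag{16}
$$

*Moreover, $\mathcal W\le p_0$.*

For $T/M\to0$ and $p_0/M\to0$ at fixed $\Lambda/M$, the lower bound and the first upper bound both approach $p_0e^{-\Lambda/M}$. They are thus sharp in this limit. For a general initial spectrum, the upper bounds can be averaged over $\mathbf p_0$.

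To evaluate the bounds we use the cooling law of Ref. [3], $T=T_0(\tau_0/\tau)^{1/3}$ with $T_0=0.45$ GeV and $\tau_0=0.5$ fm/$c$. We stop at $T=156.5$ MeV [5], which is reached at $\tau=11.9$ fm/$c$. For constant $D_sT$,

$$
\Lambda=\frac{3T_0^3\tau_0}{D_sT}\Big(\frac1T-\frac1{T_0}\Big),\qquad Q=\frac{3T_0^3\tau_0}{D_sT}\ln\frac{T_0}{T}.
$$

Table 1 shows the result for two couplings. The value $2\pi D_sT=1.5$ is the upper LQCD value used in Ref. [5], and $4.5$ is the upper end of the range from fits to ALICE data quoted in Ref. [3].

| Quark | $2\pi D_sT$ | $\tau_n/\tau$ | $\mathcal W$ for $p_0=2$ GeV | $\mathcal W$ for $p_0=5$ GeV |
|---|---|---|---|---|
| charm | 1.5 | 0.31 | 0.0009 – 0.09 | 0.008 – 0.51 |
| charm | 4.5 | 0.93 | 0.19 – 0.85 | 1.46 – 4.8 |
| beauty | 1.5 | 0.84 | 0.16 – 0.32 | 0.51 – 1.05 |
| beauty | 4.5 | 2.5 | 0.89 – 1.13 | 2.56 – 3.6 |

*Table 1. Bounds (14) at freeze-out, in GeV and rounded outwards, for $M_c=1.5$ GeV and $M_b=4.8$ GeV. The thermal root-mean-square momentum $\sqrt{3Th}$ is 0.95 GeV for charm and 1.56 GeV for beauty.*

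At $2\pi D_sT=1.5$, a 2 GeV charm quark retains a memory of less than one tenth of the thermal momentum. Its memory falls below 0.25 GeV at a time between 1.9 and 7.0 fm/$c$. A beauty quark with the same initial momentum needs at least 8.5 fm/$c$. The LQCD-based fit $D_sT=1.765\,T/{\rm GeV}-0.159$ of Ref. [7] gives $\Lambda=12.5$ GeV and $Q=2.76$ GeV$^2$, compared with 12.1 GeV and 3.06 GeV$^2$ for $2\pi D_sT=1.5$. The upper bounds in these two rows therefore hold for that fit as well.

The second row shows that $\tau_n<\tau$ is not sufficient for hydrodynamization. The criterion is met at freeze-out, yet a 5 GeV charm quark keeps a mean momentum along its original direction of more than 1.5 times the thermal one.

## 4 Conclusions and outlook

We have proved that the heavy-quark distribution obeys fluid-dynamic constitutive relations at small $D_s$ in any smooth flow. The production spectrum sets the highest meaningful order, and the leading correction it causes is Eq. (5). Equations (9) and (12) give the complete second-order equation for the current and the first-order correction to the distribution. In Bjorken flow, Theorem 2 replaces the comparison of time scales by bounds that hold at physical couplings.

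These results concern the Fokker-Planck model with momentum-independent $D$. Theorem 1 relates averaged observables to the exact density, and we have not evaluated the constant in its $O(\epsilon^{r+1})$ term. The explicit bounds of Theorem 2 neglect transverse expansion, which shortens the life of the fireball. Hadronization is not treated. A natural next step is to include Eqs. (7) and (9) in the comparison with Langevin dynamics of Ref. [7].

## Appendix A: Proof of Theorem 1

We use the perturbed test-function method [14]. The additional work consists in following quarks whose energy is of order $1/\epsilon$.

By causality, only the compact causal past of the support of $A$ matters. We may therefore modify the background elsewhere so that $u^\mu$, $T$ and $\gamma$ have bounded derivatives of all orders and are themselves bounded, with $T$ and $\gamma$ bounded away from zero. We may also assume that the number of quarks is finite. By compactness, a quark can be in the support of $A$ only at laboratory times $t\in[t_1,t_2]$ after its production, with $t_1>0$.

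**Step 1: inverting $L$.** We show that for every observable $A$ there is a unique observable $\psi$ with $-L\psi=A-\bar A$ and $\bar\psi=0$. General results of this type are given in Ref. [15].

The Maxwell-Jüttner measure is log-concave. It therefore satisfies a Poincaré inequality, with a constant bounded by a multiple of $\overline{\mathbf p^2}$ [16]. Since $-\overline{\psi L\psi}=D\,\overline{|\nabla_{\mathbf p}\psi|^2}$, the Lax-Milgram theorem gives a unique zero-mean solution in the weighted space $H^1$. Interior elliptic estimates bound it on every ball.

Suppose $|A-\bar A|\le CE^N$. Outside a large ball, $LE^{N+1}\le-\tfrac12\gamma E^N$. For large $C'$, the function $g=\pm\psi-C'E^{N+1}$ is thus negative in the ball and satisfies $Lg\ge0$ outside. Testing against its positive part $g_+$ gives $\overline{|\nabla_{\mathbf p} g_+|^2}\le0$. Hence $|\psi|\le C'E^{N+1}$.

All derivatives of $\mathbf v$ are bounded because $M>0$. Schauder estimates on unit balls then bound all momentum derivatives of $\psi$ polynomially. Difference quotients in $x$ solve an equation of the same form, with polynomially bounded source and bounded mean. The $x$ derivatives follow by induction. The support in $x$ is not enlarged.

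**Step 2: energy loss.** Equation (2) describes a Markov process whose generator in laboratory time is

$$
\mathcal G=\frac{E}{k^0}\Big(V\cdot\partial+\frac1\epsilon L\Big).
$$

Direct differentiation gives

$$
Lp^\mu=-\gamma v^\mu,\qquad LE=-\gamma+\frac{\gamma M^2}{E^2}+D\Big(\frac2E+\frac{M^2}{E^3}\Big).
$$

Since $k^\mu=Eu^\mu+p^\mu$, it follows that

$$
dk^\mu=\frac1\epsilon\Big[-\gamma\frac{k^\mu}{k^0}+O(1/k^0)\Big]dt+\frac{d\mathcal M^\mu}{\sqrt\epsilon}, \tag{A1}
$$

where the martingale $\mathcal M$ has a bounded rate of quadratic variation. The flow velocity has dropped out of the leading drift.

Set $c=\tfrac12\inf\gamma$. For small fixed $\lambda>0$, Eq. (A1) implies $\epsilon\,\mathcal Ge^{\lambda k^0}\le C-c\lambda e^{\lambda k^0}$. Therefore

$$
\mathbb E\,e^{\lambda k^0(t)}\le C+e^{\lambda[k^0(0)-ct/\epsilon]},
$$

and for every $N$,

$$
\mathbb E\,[k^0(t)]^N\le C_N\big[1+(k^0(0)-ct/\epsilon)_+\big]^N . \tag{A2}
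$$

**Step 3: an exact remainder.** Define recursively

$$
A_0=A,\qquad -L\psi_j=A_j-\bar A_j,\quad \bar\psi_j=0,\qquad A_{j+1}=V\cdot\partial\psi_j .
$$

By Step 1 these are all observables. Integration by parts in Eq. (3) gives $\int d^4x\,d^3p\,Af_j=\int d^4x\,n\bar A_j$.

For a single quark, let $[A]=\mathbb E\int ds\,A$ along its trajectory, with $ds=(E/k^0)dt$. Summing $[A]$ over the produced quarks gives $\int d^4x\,d^3p\,Af$. The function $\psi_j$ vanishes at production and at late times, so Itô's formula yields $[A_j-\bar A_j]=\epsilon[A_{j+1}]$. Hence

$$
R_\epsilon\equiv\Big[A-\sum_{j=0}^r\epsilon^j\bar A_j\Big]=\epsilon^{r+1}[A_{r+1}]. \tag{A3}
$$

The left side of Eq. (4) is the sum of $R_\epsilon$ over the produced quarks.

**Step 4: soft quarks.** Put $\omega=\epsilon k^0(0)$. If $\omega\le ct_1$, Eq. (A2) bounds all moments uniformly for $t\ge t_1$. By Eq. (A3), these quarks contribute $O(\epsilon^{r+1})$ in total.

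**Step 5: hard quarks.** For $\omega>ct_1$, the first expression in Eq. (A3) and the bound (A2) give

$$
|\epsilon^mR_\epsilon|\le C(1+\omega)^m. \tag{A4}
$$

We claim that, uniformly for bounded $\omega$,

$$
\epsilon^mR_\epsilon\to R_0=\int_0^\infty dt\,(u\cdot\ell)\,A_\infty\,(\omega-\Lambda)^m\,\Theta(\omega-\Lambda), \tag{A5}
$$

where $\Theta$ is the step function. The terms with $j\ge1$ in $R_\epsilon$ are $O(\epsilon)$, so only $A-\bar A$ needs attention. Fix $0<\delta<ct_1$, let $t_\delta$ be the first time at which $\epsilon k^0=\delta$, and split the trajectory into three parts.

*Before $t_\delta$.* The vector $\epsilon k^\mu$ has drift $-\gamma k^\mu/k^0+O(\epsilon/\delta)$ and noise of order $\sqrt\epsilon$. The leading drift and the velocity $k^\mu/k^0$ are Lipschitz in $(x,\epsilon k)$ for $\epsilon k^0\ge\delta$. The inequalities of Doob and Gronwall give uniform convergence in probability to

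$$
x=x_0+\ell t,\qquad \epsilon k^\mu=(\omega-\Lambda)\ell^\mu .
$$

This path crosses the level $\delta$ with nonzero slope, so $t_\delta$ converges too. Equation (A2) supplies uniform integrability. This part thus converges to the portion of $R_0$ with $\Lambda<\omega-\delta$.

*Between $t_\delta$ and $t'=t_\delta+\delta/c$.* By the strong Markov property and Eq. (A2), the contribution to $\epsilon^mR_\epsilon$ is $O(\delta)$.

*After $t'$.* For the same reason, all moments of $k^0$ are now bounded uniformly in $\epsilon$. Itô's formula gives

$$
\mathbb E\int_{t'}^\infty ds\,(A-\bar A)=\epsilon\,\mathbb E\,\psi_0\big|_{t'}+\epsilon\,\mathbb E\int_{t'}^\infty ds\,A_1=O(\epsilon).
$$

Letting $\epsilon\to0$ and then $\delta\to0$ proves Eq. (A5).

By assumption 2, $\epsilon^{-\alpha}$ times the production measure of $(x_0,\ell,\omega)$ converges weakly on $\omega>ct_1$ to $\rho(dx_0\,d\ell)\,\alpha\omega^{-\alpha-1}d\omega$. The function $R_0$ is continuous and vanishes for $\omega\le ct_1$. Large values of $\omega$ are controlled by Eq. (A4), because $m<\alpha$. Finally,

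$$
\int_\Lambda^\infty d\omega\,\alpha\,\omega^{-\alpha-1}(\omega-\Lambda)^m=\alpha B(m+1,\alpha-m)\,\Lambda^{m-\alpha},
$$

which gives Eq. (5). ∎

## Appendix B: The second-order equation

We use the identities

$$
Lp^\mu=-\gamma v^\mu,\qquad L(p^\mu p^\nu)=-2\gamma\,(p^\mu v^\nu+T\Delta^{\mu\nu}), \tag{B1}
$$

and the averages, obtained by integration by parts,

$$
\overline{p^iv^j}=T\delta^{ij},\qquad \overline{p^ip^j}=Th\,\delta^{ij},\qquad \overline{p^ip^jp^kv^l}=T^2h\,(\delta^{ij}\delta^{kl}+\delta^{ik}\delta^{jl}+\delta^{il}\delta^{jk}).
$$

With $f_0\propto e^{\mu/T-\beta E}$ and $L^\dagger(f_0\phi)=f_0L\phi$, Eq. (3) becomes

$$
L\phi=v^\mu\nabla_\mu\frac{\mu}{T}-\dot\beta(E-\bar E)-p^\mu Y_\mu-\beta\big(v^\mu p^\nu\nabla_\mu u_\nu+T\theta\big). \tag{B2}
$$

Equation (B1) and the definitions of $\chi$ and $\xi^\mu$ show that Eq. (12) is its zero-mean solution. The function $\chi$ is given by a quadrature,

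$$
\frac{d\chi}{dp}=\frac{e^{\beta E}}{Dp^2}\int_p^\infty dp'\,p'^2\,(E'-\bar E)\,e^{-\beta E'} .
$$

The operator $L$ is symmetric in the equilibrium average, so $\overline{v^\mu\xi^\lambda}=\overline{p^\mu p^\lambda}/\gamma$. This gives

$$
\nu_1^\mu=n\,\overline{v^\mu\phi}=\kappa_n\Big(\nabla^\mu\frac{\mu}{T}-hY^\mu\Big),\qquad n\,\overline{p^\mu\phi}=h\nu_1^\mu-n\lambda_1Y^\mu .
$$

By the same symmetry and Eq. (B1), the stress is

$$
\pi^{\mu\nu}-\Pi\Delta^{\mu\nu}=n\,\overline{p^\mu v^\nu\phi}=-\frac{n}{2\gamma}\,\overline{p^\mu p^\nu L\phi}.
$$

Inserting Eq. (B2) and using $\overline{\mathbf p^2(E-\bar E)}=3T^2\partial_T(Th)$ gives $\pi^{\mu\nu}$ and $\Pi$ in Eq. (10). The same average gives $\delta e=n\overline{E\phi}$.

The energy-momentum tensor of the heavy quarks is $T_Q^{\mu\nu}=\int d^3p\,k^\mu k^\nu f/E$. Theorem 1 with $r=m=1$ shows that, up to $O(D_s^2+D_s^{\alpha-1})$,

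$$
T_Q^{\mu\nu}=(n\bar E+\delta e)u^\mu u^\nu-(nT+\Pi)\Delta^{\mu\nu}+\pi^{\mu\nu}+q^\mu u^\nu+q^\nu u^\mu .
$$

Replacing $\nu_1^\mu$ by $\nu^\mu$ in $q^\mu$ stays within this error, by Eq. (6).

The first identity in Eq. (B1) implies the exact balance $\Delta^\mu_{\ \lambda}\partial_\rho T_Q^{\rho\lambda}=-\gamma\nu^\mu$, also given in Ref. [7]. We insert the expression for $T_Q^{\mu\nu}$ and use $h=\bar E+T$ together with

$$
\nabla^\mu(nT)-nh\,a^\mu=nT\Big(\nabla^\mu\frac{\mu}{T}-hY^\mu\Big).
$$

Division by $\gamma$ supplies one more power of $D_s$ and gives Eq. (9) with the stated error. ∎

## Appendix C: Proof of Theorem 2

**Upper bound.** We use a weighted gradient estimate, a technique developed for general diffusions in Refs. [17, 18]. Drive Eq. (13) with the same noise for all initial momenta. The derivative $\mathbf j$ of $\mathbf p(\tau)$ with respect to the initial momentum, along a unit vector, satisfies

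$$
\frac{d\mathbf j}{d\tau}=-\Big[\frac{\gamma}{E}\big(1-\mathbf v\mathbf v^{\sf T}\big)+\frac{\hat{\mathbf z}\hat{\mathbf z}^{\sf T}}{\tau}\Big]\mathbf j .
$$

The symmetric matrix in brackets is at least $\gamma M^2/E^3$. Hence

$$
|\mathbf j|\le Z\equiv\exp\Big(-\int_{\tau_0}^\tau d\tau'\,\frac{\gamma M^2}{E^3}\Big)\le1,
$$

which already gives $\mathcal W\le p_0$.

Let $U=e^{\zeta(E-M)/M}\ge1$, $y=M/E\in(0,1]$ and $b=\zeta T/M$. The expansion term in Eq. (13) can only decrease $U$. The remaining terms give

$$
LU-\frac{\gamma M^2}{E^3}U=-\frac{\gamma}{M}F(y)\,U,\qquad F(y)=(1-b)\big[y^3+\zeta(1-y^2)\big]-2by .
$$

For $\zeta=3/2$ and $b\le1$,

$$
F=(1-b)\big[1+(1-y)^2(y+\tfrac12)\big]-2by\ \ge\ 1-3b=1-\frac{9T}{2M}.
$$

For $\zeta=3/4$ and $b\le1/4$, put $s=y-\tfrac12$. Then

$$
F=\tfrac{11}{16}-\tfrac{27}{16}b+(1-b)s^2(s+\tfrac34)-2bs .
$$

For $s\le0$ the sum of the last two terms is nonnegative. For $s>0$ it is at least $-4b^2/[3(1-b)]\ge-4b/9$. Therefore

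$$
F\ge\frac{11}{16}-\frac{307}{192}\frac{T}{M}\ge\frac{11}{16}-\frac{8T}{5M}.
$$

In both cases the integral of $\gamma/M$ times the lower bound on $F$ is the corresponding $\Gamma$ of Eq. (16). Thus $e^\Gamma ZU$ is a nonnegative local supermartingale, and $\mathbb E|\mathbf j|\le e^{-\Gamma}U$, with $U$ evaluated at the initial momentum. Integrating along the segment from $\mathbf 0$ to $\mathbf p_0$ gives

$$
\mathcal W\le e^{-\Gamma}\int_0^{p_0}dp\;e^{\zeta(E-M)/M}.
$$

By convexity, $E-M\le(E_0-M)p/p_0$ on this segment. The upper bound in Eq. (14) follows.

**Lower bound.** Take $\mathbf p_0$ along the $x$ axis and choose $g=p_x$. The reference ensemble has $\langle p_x\rangle=0$, so $\mathcal W\ge P\equiv\langle p_x\rangle_{\mathbf p_0}$. Equation (13) gives $dP/d\tau=-\gamma\langle v_x\rangle$.

The dynamics is invariant under $p_x\to-p_x$. By the strong Markov property, trajectories that have reached $p_x=0$ contribute to neither average. Let $X$ equal $p_x$ before that time and zero afterwards. Then $X\ge0$ and $P=\langle X\rangle$. Since $E\ge\sqrt{M^2+p_x^2}$,

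$$
\langle v_x\rangle\le\Big\langle\frac{X}{\sqrt{M^2+X^2}}\Big\rangle\le\frac{P}{\sqrt{M^2+P^2}},
$$

where the second step is Jensen's inequality.

It follows that $P$ stays above the solution of $dp_*/d\tau=-\gamma p_*/E_*$ with $p_*(\tau_0)=p_0$. Using

$$
\frac{d}{dp}\ln\frac{p\,e^{E/M}}{E+M}=\frac{E}{Mp},
$$

this equation integrates to Eq. (15). ∎
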